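\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\jv}{\mathbf{j}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\gpf}{\mathcal{E}^{\mathrm{GP}}}
\newcommand{\gpe}{E^{\mathrm{GP}}}
\newcommand{\gpm}{\Psi^{\mathrm{GP}}}
\newcommand{\hgpe}{\hat{E}^{\mathrm{GP}}}
\newcommand{\tfe}{E^{\mathrm{TF}}}
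\newcommand{\tfI}{I^{\mathrm{TF}}}
\newcommand{\tfIc}{\mathcal{I}^{\mathrm{TF}}}
\newcommand{\rb}{R_{\mathrm{bulk}}}
\newcommand{\trial}{\Psi_{\mathrm{trial}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A Short Derivation of the Vortex Density\\ in Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the ground states of the two-dimensional Gross-Pitaevskii functional in the Thomas-Fermi regime, when the rotation speed exceeds the first critical speed by a fixed factor. Correggi and Rougerie showed that the energy and the vorticity are then described, with explicit rates, by the minimization of a renormalized energy. We give a short, self-contained proof of this result, with better rates.

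The lower bound needs neither vortex balls nor a Jacobian estimate: we average the quantization of the circulation over all small circles and apply Plancherel's theorem. For the upper bound we place the vortices independently at random. We also correct the radius of the vortex region in the closed formula that Correggi and Rougerie give for the limiting vorticity.

\medskip
MSC: 35Q55, 35Q56, 49J40.

Keywords: Bose-Einstein condensates, quantized vortices, Gross-Pitaevskii energy, renormalized energy.
\end{abstract}

\tableofcontents

\section{Introduction}

A trapped Bose-Einstein condensate responds to rotation by forming quantized vortices, whose number per unit area depends on the density profile of the gas. Sheehy and Radzihovsky \cite{SR} predicted this dependence: to the uniform vorticity of rigid rotation one must add a multiple of the Laplacian of the logarithm of the density. The two terms are comparable when the rotation speed is above the threshold for the first vortex but of the same order.

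Within Gross-Pitaevskii (GP) theory, the threshold and the first few vortices were analyzed in \cite{IM1,IM2,AJR}, and much faster rotations in \cite{CY,CPRY}. The intermediate regime is the subject of the paper \cite{CR} of Correggi and Rougerie, who obtained quantitative asymptotics for the energy and the vorticity. Baldo, Jerrard, Orlandi and Soner \cite{BJOS} treated the three-dimensional problem by $\Gamma$-convergence, without rates, and explained how the planar case follows in the same way from \cite{JS2}. These works rest on the vortex ball construction of Jerrard \cite{J} and Sandier \cite{Sa} and on the Jacobian estimate of Jerrard and Soner \cite{JS1}. Our purpose is to prove the two main theorems of \cite{CR} without this machinery.

\medskip

We keep the setting of \cite{CR}. For $s\ge2$ and small $\eps>0$, let
\begin{equation}\label{gpf}
\gpf[\Psi]:=\int_{\R^2}\Big\{\half|\nabla\Psi|^2-\Omega\,\rv^\perp\cdot\jv[\Psi]+\frac{r^s|\Psi|^2+|\Psi|^4}{\eps^2}\Big\},
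\qquad \jv[\Psi]:=\mathrm{Im}(\bar\Psi\nabla\Psi),
\end{equation}
where $\rv=(x,y)$, $r=|\rv|$ and $\rv^\perp=(-y,x)$. We denote by $\gpe$ the minimum of $\gpf$ over the functions $\Psi\in H^1(\R^2;\mathbb{C})$ with $\|\Psi\|_2=1$ and $r^s|\Psi|^2\in L^1$, and by $\gpm$ any minimizer. The minimum over real functions is called $\hgpe$, and $g$ is its unique positive minimizer. We take for granted the standard facts that these minimizers exist and, by elliptic regularity, are of class $C^1$.

Without the first two terms of \eqref{gpf}, the optimal density is the Thomas-Fermi (TF) profile
\begin{equation}\label{tf}
\rho(r):=\half[\lambda-r^s]_+,\qquad \lambda:=\Big(\frac{2(s+2)}{\pi s}\Big)^{s/(s+2)},\qquad \int_{\R^2}\rho=1 .
\end{equation}
Its energy is $\tfe:=\eps^{-2}(\lambda-\int\rho^2)$. It is positive in the open disc $\D:=\B(R)$ of radius $R:=\lambda^{1/s}$, where it is comparable to $R-r$. The regime we consider is
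\begin{equation}\label{regime}
\Omega=\Omega_0L,\qquad L:=|\log\eps|,\qquad \Omega_0>\Omega_1:=\frac{\pi\lambda}{2}\ \text{ fixed}.
\end{equation}
In units of $2\pi L$, a vortex at radius $r$ costs $\rho(r)/2$ in kinetic energy and gains $|F(r)|$ from the rotation, for a balance $H(r)$, where
\begin{equation}\label{FH}
F(r):=-\Omega_0\int_r^R t\rho(t)\,\diff t,\qquad H:=\half\rho+F .
\end{equation}
Since $H(0)=(\Omega_1-\Omega_0)/(2\pi)<0$, vortices are favorable near the center. We shall see that they fill a disc, with the rescaled vorticity predicted in \cite{SR},
\begin{equation}\label{m}
m(r):=\nabla\cdot\Big(\frac{\nabla H}{\rho}\Big)=2\Omega_0+\half\Delta\log\rho
=2\Omega_0-\frac{s^2\lambda\,r^{s-2}}{2(\lambda-r^s)^2}.
\end{equation}

\section{Statement of the Main Results}

The renormalized energy of \cite{CR} assigns to a signed Radon measure $\nu$ on $\D$ the value
\begin{equation}\label{ren}
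\tfIc[\nu]:=\int_\D\Big\{\frac{|\nabla h_\nu|^2}{2\rho}+\half\rho|\nu|+F\nu\Big\},
\qquad -\nabla\cdot\Big(\frac{\nabla h_\nu}{\rho}\Big)=\nu\ \text{ in }\D,\quad h_\nu=0\ \text{ on }\partial\D .
\end{equation}
The boundary condition means that $h_\nu$ lies in the completion $X$ of $C^1_c(\D)$ for the norm $(\int\rho^{-1}|\nabla\phi|^2)^{1/2}$. Let $\M$ be the set of measures for which $h_\nu\in X$ exists and $\int\rho|\nu|<\infty$. We show in Theorem~\ref{teo:ren} that $\tfIc$ has a unique minimizer $\mu_\star$ in $\M$ and that
\begin{equation}\label{mustar}
\mu_\star=m\,\one_{\B(R_\star)},\qquad \tfI:=\tfIc[\mu_\star]=\frac12\int H\mu_\star<0,
\end{equation}
where $R_\star$ is the only solution in $(0,R)$ of
\begin{equation}\label{Rstar}
H(R_\star)+\frac{R_\star H'(R_\star)}{\rho(R_\star)}\int_{R_\star}^R\frac{\rho(t)}{t}\,\diff t=0 .
\end{equation}

\begin{teo}[\textbf{Ground state energy}]\label{teo:energy}\mbox{}\\
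In the regime \eqref{regime}, as $\eps\to0$,
\[
\gpe=\hgpe+\tfI|\log\eps|^2\Big(1+\OO\Big(\frac{\log|\log\eps|}{|\log\eps|}\Big)\Big).
\]
\end{teo}

The vorticity of a ground state is
\[
\mu:=L^{-1}\curl\jv[u],\qquad u:=\gpm/g .
\]
Fix any $c_0>0$, let $\rb:=R-c_0\Omega^{-1}$, and define
\[
\|\nu\|_\rho:=\sup_{0\ne\phi\in C^1_c(\B(\rb))}
\frac{\big|\int\phi\,\nu\big|}{\big(\int\rho^{-1}|\nabla\phi|^2\big)^{1/2}+\|\nabla\phi\|_\infty}.
\]

\begin{teo}[\textbf{Vorticity of the ground states}]\label{teo:vort}\mbox{}\\
In the regime \eqref{regime}, as $\eps\to0$, every ground state satisfies
\[
\|\mu-\mu_\star\|_\rho\le C\Big(\frac{\log|\log\eps|}{|\log\eps|}\Big)^{1/2}.
\]
\end{teo}

\begin{rem}[The rates]
These are Theorems 2.1 and 2.2 of \cite{CR}, with the same norm and smaller remainders. The remainders there are $L^{-1/2}\log L$ and $L^{-1/4}(\log L)^{1/2}$ respectively, and $c_0$ is required to be small.
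\end{rem}

\begin{rem}[The support of $\mu_\star$]\label{rem:support}
In \cite{CR}, as here, $\mu_\star$ is the minimizer of $\tfIc$. However, Eq.~(2.8) of that paper identifies it with $\tilde\mu:=[m]_+\one_{\{H\le0\}}$, and this identification is incorrect. We prove in Section~\ref{sec:ren} that $m>0$ and $H<0$ on the \emph{closed} disc of radius $R_\star$. Hence $\tilde\mu$ equals $\mu_\star$ in that disc but also charges an annulus around it, so that
\[
\tilde\mu\neq\mu_\star,\qquad \frac12\int H\tilde\mu<\tfI<\tfIc[\tilde\mu].
\]
Theorems \ref{teo:energy} and \ref{teo:vort} therefore become false if $\tilde\mu$ is put in place of the minimizer. The discrepancy arises in Step 2 of the proof of \cite[Theorem 3.1]{CR}, where the support is optimized as if $h_\nu=-H$ held on it for every choice. For $\nu=m\one_{\B(a)}$ with $0<a<R$, this relation holds only if $a$ solves \eqref{Rstar}.
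\end{rem}

\subsection{Sketch of Proofs}

Suppose for a moment that the superfluid velocity $\vv$ is the gradient of a phase. Its circulation $\Gamma_\ell(\rv)$ around the circle of center $\rv$ and radius $\ell$ is then a multiple of $2\pi$, and so
\[
\Gamma_\ell(\rv)^2\ge2\pi\,\Gamma_\ell(\rv).
\]
Integrate over the centers with a slowly varying weight $\zeta\ge0$, and over the radii with $\ell^{-3}\diff\ell$. By Plancherel's theorem the left side is essentially at most $2\pi^2\int\zeta|\vv|^2$. The right side is linear in $\vv$, so the positions and signs of the vortices play no role: each radius contributes about $2\pi^2\ell^{-1}\int\zeta\curl\vv$. The radii between $\eps$ and $1$ thus give, to leading order,
\[
\int\zeta|\vv|^2\gtrapprox L\int\zeta\curl\vv ,
\]
which is the energy of the vortices with its sharp constant. A field of moderate size has a negligible circulation on small circles, so only the region $\{|\vv|>L^3\}$ is needed for this bound. The rest of the kinetic energy completes a square, which yields the convergence of the vorticity.

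For the upper bound we multiply together elementary vortices whose centers are independent and distributed according to $\mu_\star$. The mean energy factorizes and is computed by Newton's theorem.

\subsection{Discussion}

Besides vortex balls and the Jacobian estimate, the argument dispenses with several other ingredients of \cite{CR}: the decoupling of the energy, the barrier arguments and decay estimates for $g$ and $\gpm$, the weighted Green function, and the Riemann sums over a vortex lattice. On the other hand it does not locate individual vortices, as the ball construction does.

Several of the ideas have other sources. Lemma~\ref{lem:square} is a planar form of the decomposition of the Coulomb potential into balls due to Fefferman and de la Llave \cite{FL}; see \cite{HS} for extensions and for its use in many-body lower bounds. The case distinction in Lemma~\ref{lem:quant} is akin to the estimates on circles in \cite{J}. Their combination, Proposition~\ref{pro:self}, is an inequality of the type proved in \cite{JS1}. It is this proof of it that we believe to be new. Independent particles are the usual trial state in the mean-field theory of Coulomb gases, for which see \cite{Se}.

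It was observed in \cite{BJOS} that the planar limit problem is a weighted obstacle problem, and \eqref{Rstar} is the corresponding free boundary condition. The function $\zeta$ of Section~\ref{sec:ren} is the dual variable of \cite{BS,BJOS}. Expanding the energy around the solution of the limit problem follows \cite{SS}, and deducing a rate for the vorticity from a quadratic remainder follows \cite{CR}.

\subsection{Plan of the Paper}

Section~\ref{sec:ren} solves the limit problem and Section~\ref{sec:upper} gives the upper bound. Section~\ref{sec:lower} contains the lower bound and the proofs of both theorems. The few facts we need about $g$ are proved in the Appendix. Throughout, $\eps$ is small, and $C,c>0$ denote constants depending only on $s$, $\Omega_0$ and $c_0$. We write $\nabla^\perp=(-\partial_y,\partial_x)$, so that $\int\phi\curl\Av=-\int\nabla^\perp\phi\cdot\Av$ for compactly supported $\phi$.

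\section{The Renormalized Energy}\label{sec:ren}

We first solve \eqref{Rstar}. For $0<r<R$ let
\[
n(r):=\frac{rH'(r)}{\rho(r)}=\Omega_0r^2-\frac{s\,r^s}{2(\lambda-r^s)},\qquad
G(r):=H(r)+n(r)\int_r^R\frac{\rho(t)}{t}\,\diff t .
\]
Then
\[
n'=rm,\qquad G'(r)=r\,m(r)\int_r^R\frac{\rho(t)}{t}\,\diff t,\qquad G(0^+)=H(0)<0=G(R^-).
\]
Thus $m$ is positive somewhere. By \eqref{m} it decreases strictly to $-\infty$, so it changes sign exactly once, at some $R_0\in(0,R)$. Both $n$ and $G$ increase strictly on $(0,R_0)$ and decrease strictly on $(R_0,R)$. It follows that $G$ has exactly one zero $R_\star$ in $(0,R)$, and that $R_\star<R_0$. In particular $m>0$ on $[0,R_\star]$.

Set $n_\star(r):=n(\min\{r,R_\star\})$, so that $0<n_\star(r)\le\Omega_0r^2$ for $r>0$, and define
\begin{equation}\label{defs}
\vv_\star:=n_\star(r)\frac{\rv^\perp}{r^2},\qquad
h_\star(r):=\int_r^R\frac{\rho(t)n_\star(t)}{t}\,\diff t,\qquad \zeta:=-F-h_\star ,
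\end{equation}
with $\zeta=0$ outside $\D$. The field $\vv_\star$ is bounded and Lipschitz. With $\mu_\star:=m\one_{\B(R_\star)}$ we have
\begin{equation}\label{curlv}
\curl\vv_\star=-\nabla\cdot(\rho^{-1}\nabla h_\star)=\mu_\star,\qquad |\nabla h_\star|=\rho|\vv_\star|,\qquad \int\mu_\star=2\pi n(R_\star).
\end{equation}

\begin{lem}[\textbf{The dual function}]\label{lem:zeta}\mbox{}\\
We have $0\le\zeta\le\rho/2$, with $\zeta=\rho/2$ in $\B(R_\star)$. Moreover $\nabla\zeta$ is Lipschitz on $\R^2$, $|\nabla\zeta|\le C\rho$, and
\begin{equation}\label{dual}
\Omega_0\,\rho\,\rv^\perp=\rho\,\vv_\star-\nabla^\perp\zeta .
\end{equation}
\end{lem}

\begin{proof}
By definition $\zeta'=-\rho\,(\Omega_0r^2-n_\star)/r\le0$. This gives \eqref{dual}, the bound on $\nabla\zeta$, and $\zeta\ge0$.

The function $\rho/2-\zeta=H+h_\star$ vanishes at $R$, and also at $R_\star$, where it equals $G(R_\star)$. Its derivative $\rho\,(n-n_\star)/r$ is zero on $(0,R_\star)$, while on $(R_\star,R)$ it is first positive and then negative. Hence $H+h_\star$ vanishes on $[0,R_\star]$ and is nonnegative on $[R_\star,R]$.

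Finally, $\nabla\zeta$ is continuous, and $\zeta$ is $C^2$ up to the boundary in each of the regions $r<R_\star$, $R_\star<r<R$ and $r>R$, because $s\geq2$.
\end{proof}

Note that $H=-h_\star<0$ on $[0,R_\star]$, as claimed in Remark~\ref{rem:support}.

\begin{teo}[\textbf{The minimizer of the renormalized energy}]\label{teo:ren}\mbox{}\\
The measure $\mu_\star$ is the unique minimizer of $\tfIc$ in $\M$, and
\begin{equation}\label{I}
\tfI=-\frac12\int\rho|\vv_\star|^2=\frac12\int H\mu_\star
=\int\rho\,\Big\{\half|\vv_\star|^2-\Omega_0\,\rv^\perp\cdot\vv_\star+\half\mu_\star\Big\}.
\end{equation}
\end{teo}

\begin{proof}
Take a smooth function $\theta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Since $h_\star\le C\rho^2$ and $|\nabla h_\star|\le C\rho$, the functions $\theta(k\rho)h_\star\in C^1_c(\D)$ and their gradients are bounded by $C\rho$, uniformly in $k$. Dominated convergence as $k\to\infty$ shows that $h_\star\in X$, whence $h_{\mu_\star}=h_\star$, and that
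\[
\int\rho^{-1}\nabla h_\nu\cdot\nabla h_\star=\int h_\star\,\nu\qquad\text{for all }\nu\in\M .
\]
Expanding a square and using $F+h_\star=-\zeta$, we obtain
\[
\tfIc[\nu]=-\frac12\int\rho|\vv_\star|^2+\int\frac{|\nabla(h_\nu-h_\star)|^2}{2\rho}+\int\big(\half\rho|\nu|-\zeta\nu\big).
\]
By Lemma~\ref{lem:zeta} the last two integrals are nonnegative and vanish for $\nu=\mu_\star$. The first of them vanishes only in that case. This proves the first assertion and the first equality in \eqref{I}.

The second equality follows from $\int\rho|\vv_\star|^2=\int h_\star\mu_\star=-\int H\mu_\star$. The third follows from \eqref{curlv} and \eqref{dual}, which give
\[
\frac12\int\rho\,\mu_\star=\int\zeta\curl\vv_\star=\int\rho\,(\Omega_0\rv^\perp-\vv_\star)\cdot\vv_\star. \qedhere
\]
\end{proof}

\section{Energy Upper Bound}\label{sec:upper}

Since $r^s=\lambda-2\rho+[r^s-\lambda]_+$, every normalized $\Psi$ satisfies
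\begin{equation}\label{split}
\gpf[\Psi]=\tfe+\T[\Psi]+\eps^{-2}\,\W[\Psi],
\end{equation}
where
\[
\T[\Psi]:=\int\Big\{\half|\nabla\Psi|^2-\Omega\,\rv^\perp\cdot\jv[\Psi]\Big\},\qquad
\W[\Psi]:=\int\Big\{(|\Psi|^2-\rho)^2+[r^s-\lambda]_+|\Psi|^2\Big\}.
\]
Both energy bounds are stated in terms of $\tfe$, which differs from $\hgpe$ by $\OO(L)$ (see the Appendix).

\begin{pro}[\textbf{Upper bound}]\label{pro:upper}\mbox{}\\
In the regime \eqref{regime}, $\ \gpe\le\tfe+\tfI L^2+CL$.
\end{pro}

\subsection{The Trial Function}

Identify $\R^2$ with $\mathbb{C}$. Given $N\le CL$ points $\av_1,\dots,\av_N\in\D$, let
\[
f:=\frac{\rho}{\sqrt{\rho+\eps}},\qquad q(z):=\frac{z}{\max\{|z|,\eps\}},\qquad
U:=\prod_{i=1}^Nq(\,\cdot-\av_i),\qquad \trial:=\kappa fU,
\]
where $\kappa>0$ is the normalization constant.

We have $0\le\rho-f^2\le\eps$. Also $|U|\le1$, with equality outside $N$ discs of radius $\eps$. Therefore $\kappa^2=1+\OO(\eps)$, and $|\trial|^2-\rho$ is $\OO(\eps)$ outside these discs and $\OO(1)$ inside them. As $\trial$ vanishes outside $\D$, it follows that $\W[\trial]\le C\eps^2L$.

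Next, $|\nabla f|\le C(\rho+\eps)^{-1/2}\one_\D$, which gives $\int|\nabla f|^2\le CL$ and $|f\nabla f|\le C$. Moreover $\int\big|\nabla|U|^2\big|\le CN\eps$. Inserting these bounds in
\[
|\nabla(fU)|^2=f^2|\nabla U|^2+|U|^2|\nabla f|^2+f\nabla f\cdot\nabla|U|^2
\]
and using \eqref{split}, we find, for any choice of the points,
\begin{equation}\label{trial}
\gpf[\trial]\le\tfe+\kappa^2\E[U]+CL,\qquad
\E[U]:=\int f^2\Big\{\half|\nabla U|^2-\Omega\,\rv^\perp\cdot\jv[U]\Big\}.
\end{equation}

\subsection{Evaluation of the Mean Energy}

Take $N:=\lfloor n(R_\star)L\rfloor$ and draw the points independently, with the bounded probability density $P:=\mu_\star/(2\pi n(R_\star))$. Let
\[
\alpha:=|q|^2*P,\qquad \bv:=(\bar q\nabla q)*P .
\]
Then $1-C\eps^2\le\alpha\le1$. The field $\bar q\nabla q$ equals $i\rv^\perp/r^2$ for $r>\eps$, and differs from it by $\OO(\eps)$ in $L^1(\R^2)$. As $P$ is radial, Newton's theorem gives
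\[
\frac{\rv^\perp}{r^2}*P=\frac{\rv^\perp}{r^2}\int_{\B(r)}P=\frac{\vv_\star}{n(R_\star)} .
\]
Hence $N\bv=iL\vv_\star+\OO(1)$ uniformly. The product rule and independence now yield
\begin{align*}
\Ex\,\jv[U]&=N\alpha^{N-1}\,\mathrm{Im}\,\bv=L\vv_\star+\OO(1),\\
\Ex\,|\nabla U|^2&=N\alpha^{N-1}\,|\nabla q|^2*P+N(N-1)\alpha^{N-2}|\bv|^2
\le N\,|\nabla q|^2*P+L^2|\vv_\star|^2+CL .
\end{align*}
Since $|\nabla q|^2$ equals $r^{-2}$ for $r>\eps$ and $2\eps^{-2}$ for $r<\eps$, and $\rho(\rv)\le\rho(\av)+C|\rv-\av|$, we have
\[
\int_\D\rho(\rv)\,|\nabla q(\rv-\av)|^2\,\diff\rv\le2\pi L\rho(\av)+C\qquad\text{for }\av\in\D .
\]
Therefore $N\int\rho\,(|\nabla q|^2*P)\le L^2\int\rho\mu_\star+CL$. Using $0\le\rho-f^2\le\eps$ and \eqref{I}, we conclude that
\[
\Ex\,\E[U]\le L^2\int\rho\,\Big\{\half\mu_\star+\half|\vv_\star|^2-\Omega_0\,\rv^\perp\cdot\vv_\star\Big\}+CL=\tfI L^2+CL .
\]
Some configuration of points does at least as well as the mean. For that configuration, \eqref{trial} and $\kappa^2=1+\OO(\eps)$ prove Proposition~\ref{pro:upper}. \qed

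\section{Energy Lower Bound and Convergence of the Vorticity}\label{sec:lower}

In this section $\Psi:=\gpm$. In $\D$ we define
\begin{equation}\label{v}
w:=\frac{\Psi}{\sqrt\rho},\qquad \vv:=\frac{\jv[w]}{|w|}=\frac{\jv[\Psi]}{\sqrt\rho\,|\Psi|},
\end{equation}
and we set $\vv=0$ at the zeros of $\Psi$ and outside $\D$. We split this velocity according to its size:
\[
\vv=\vv_>+\vv_<,\qquad \vv_>:=\vv\,\one_{\{|\vv|>L^3\}} .
\]

\begin{pro}[\textbf{Lower bound with remainder}]\label{pro:lower}\mbox{}\\
In the regime \eqref{regime},
\[
\gpe\ge\tfe+\tfI L^2+\frac12\int\rho\,|\vv_<-L\vv_\star|^2-CL\log L .
\]
\end{pro}

\subsection{Preliminary Steps}

Since $r^2\le C(1+[r^s-\lambda]_+)$, we have
\[
\T[\Psi]\ge\frac14\int|\nabla\Psi|^2-\Omega^2\int r^2|\Psi|^2\ge\frac14\int|\nabla\Psi|^2-CL^2\big(1+\W[\Psi]\big).
\]
Together with \eqref{split} and Proposition~\ref{pro:upper}, this gives
\begin{equation}\label{apriori}
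\int\rho|\vv|^2\le\int|\nabla\Psi|^2\le CL^2,\qquad \W[\Psi]\le C\eps^2L^2 .
\end{equation}
In particular
\begin{equation}\label{fast}
\int\rho|\vv_>|\le L^{-3}\int\rho|\vv|^2\le CL^{-1}.
\end{equation}
We also have
\[
\int(1+r^2)\big(|\Psi|-\sqrt\rho\,\big)^2\le\int(1+r^2)\big||\Psi|^2-\rho\big|\le C\big(\W[\Psi]^{1/2}+\W[\Psi]\big)\le C\eps L,
\]
by the Cauchy-Schwarz inequality in $\B(2R)$ and because $1+r^2\le C(r^s-\lambda)$ outside that disc. As $|\jv[\Psi]-\rho\vv|\le\big||\Psi|-\sqrt\rho\big|\,|\nabla\Psi|$ everywhere, it follows that
\begin{equation}\label{current}
\int(1+r)\,\big|\jv[\Psi]-\rho\vv\big|\le C\eps^{1/2}L^{3/2}.
\end{equation}

\subsection{The Energy of the Vortices}

For a Borel vector field $\Av$, let
\[
\Gamma_\ell[\Av](\rv):=\oint_{\partial\B(\rv,\ell)}\Av\cdot\boldsymbol\tau
\]
be its counterclockwise circulation around the circle of center $\rv$ and radius $\ell$. If $\Av$ is bounded with compact support and $\chi_\ell:=\one_{\B(\ell)}$, then
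\begin{equation}\label{stokes}
\Gamma_\ell[\Av]=\chi_\ell*\curl\Av
\end{equation}
as distributions. This is Stokes' formula for smooth fields, and the general case follows by mollification.

\begin{lem}[\textbf{Mean square of the circulation}]\label{lem:square}\mbox{}\\
For every bounded Borel field $\Av$ with compact support,
\[
\int_0^\infty\frac{\diff\ell}{\ell^3}\int_{\R^2}\Gamma_\ell[\Av]^2\le2\pi^2\int_{\R^2}|\Av|^2 .
\]
\end{lem}

\begin{proof}
Let $\hat\chi(k)$ be the radial function $\int\chi_1(\rv)e^{-i\mathbf{k}\cdot\rv}\diff\rv$, where $k=|\mathbf{k}|$. By \eqref{stokes}, the Fourier transform of $\Gamma_\ell[\Av]$ is at most $\ell^2k\,|\hat\chi(\ell k)|\,|\hat\Av(\mathbf{k})|$ in modulus. By Plancherel's theorem it is enough to note that, for every $k>0$,
\[
\int_0^\infty\ell k^2|\hat\chi(\ell k)|^2\,\diff\ell=\int_0^\infty t\,|\hat\chi(t)|^2\,\diff t=\frac1{2\pi}\int_{\R^2}|\hat\chi|^2=2\pi\int_{\R^2}\chi_1^2=2\pi^2. \qedhere
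\]
\end{proof}

\begin{lem}[\textbf{Approximate quantization}]\label{lem:quant}\mbox{}\\
Let $S$ be a circle in $\D$, let $\Gamma$ be the circulation of $\vv$ around $S$, and let $\beta:=\oint_S\big|1-|w|\big|\,|\nabla w|$. Then
\[
\Gamma^2\ge2\pi|\Gamma|-32\pi^2\beta .
\]
\end{lem}

\begin{proof}
Let $d:=\dist(\Gamma,2\pi\Z)$. Since $|\Gamma|(2\pi-|\Gamma|)\le2\pi d$, it suffices to show that $d\le16\pi\beta$. There are three cases.

If $|w|\ge1/2$ on $S$, write locally $w=|w|e^{i\varphi}$. Then $\Gamma=\oint|w|\,\partial_\tau\varphi$, while $\oint\partial_\tau\varphi\in2\pi\Z$ and $|\partial_\tau\varphi|\le2|\nabla w|$. Thus $d\le2\beta$.

If $|w|\le3/4$ on $S$, then $d\le|\Gamma|\le\oint|\nabla w|\le4\beta$.

Otherwise $S$ contains an arc on which $|w|$ goes from $1/2$ to $3/4$ and stays between these values. Then $\beta\ge1/16$, and $d\le\pi\le16\pi\beta$.
\end{proof}

\begin{pro}[\textbf{Energy of the fast part of the velocity}]\label{pro:self}\mbox{}\\
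Let $J:=-\int\nabla^\perp\zeta\cdot\vv$. Then
\[
\frac12\int\rho|\vv_>|^2\ge LJ-CL\log L .
\]
\end{pro}

\begin{proof}
We use circles with radii between $\ell_0:=\eps L^6$ and $\ell_1:=L^{-4}$. To keep them away from $\partial\D$, we weight their centers with a slightly contracted copy of $\zeta$,
\[
\eta(\rv):=(1-\delta)\,\zeta\big((1+\delta)\rv\big),\qquad \delta:=L^{-2}.
\]
From $0\le2\zeta\le\rho$ and $(1-\delta)(1+\delta)^s\ge1$ we get $0\le2\eta\le[\rho-\lambda\delta/2]_+$. Since $\rho$ is Lipschitz and $\ell_1\ll\delta$,
\begin{equation}\label{room}
\rho(\rv')\ge2\eta(\rv)+\lambda\delta/4\qquad\text{whenever }\eta(\rv)>0\text{ and }|\rv'-\rv|\le\ell_1 .
\end{equation}
So all our circles lie in the compact set $K:=\{\rho\ge\lambda\delta/4\}\subset\D$, on which $\vv$ is bounded.

On each of them $|\Gamma_\ell[\vv_<]|\le2\pi\ell_1L^3=2\pi/L$. Lemma~\ref{lem:quant} therefore gives
\begin{equation}\label{onecircle}
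\Gamma_\ell[\vv_>]^2\ge\Gamma_\ell[\vv]^2-\frac{4\pi}{L}\,\big|\Gamma_\ell[\vv]\big|
\ge2\pi\Big(1-\frac2L\Big)\Gamma_\ell[\vv]-32\pi^2\beta_\ell ,
\end{equation}
where $\beta_\ell(\rv)$ is the quantity $\beta$ for the circle $\partial\B(\rv,\ell)$. We multiply \eqref{onecircle} by $\eta(\rv)\ell^{-3}$, integrate over $\{\eta>0\}\times[\ell_0,\ell_1]$, and treat the three terms in turn.

\smallskip
\emph{Step 1 (The quadratic term).} Let $t>0$. By \eqref{room}, the circles centered in $\{\eta>t\}$ lie in $K\cap\{\rho>2t\}$. Applying Lemma~\ref{lem:square} to the restriction of $\vv_>$ to this set, we get
\[
\int_{\ell_0}^{\ell_1}\frac{\diff\ell}{\ell^3}\int_{\{\eta>t\}}\Gamma_\ell[\vv_>]^2\le2\pi^2\int_{\{\rho>2t\}}|\vv_>|^2 .
\]
Integration over $t$ yields
\begin{equation}\label{step1}
\int_{\ell_0}^{\ell_1}\frac{\diff\ell}{\ell^3}\int\eta\,\Gamma_\ell[\vv_>]^2\le\pi^2\int\rho|\vv_>|^2 .
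\end{equation}

\emph{Step 2 (The linear term).} The function $\eta_\ell:=(\pi\ell^2)^{-1}\chi_\ell*\eta$ is supported in $K$. Applying \eqref{stokes} to $\vv\one_K$ gives
\[
\int\eta\,\Gamma_\ell[\vv]=-\pi\ell^2\int\nabla^\perp\eta_\ell\cdot\vv .
\]
As $\nabla\zeta$ is Lipschitz with compact support, $|\nabla\eta_\ell-\nabla\zeta|\le C\delta$ everywhere. On $K$ we have $\delta\le C\rho$, and outside $K$ the difference equals $|\nabla\zeta|\le C\rho$. Hence $|\nabla\eta_\ell-\nabla\zeta|\le C\sqrt{\delta\rho}$ everywhere. By \eqref{apriori}, $\int\sqrt{\delta\rho}\,|\vv|\le C$, and so
\begin{equation}\label{step2}
\int_{\ell_0}^{\ell_1}\frac{\diff\ell}{\ell^3}\int\eta\,\Gamma_\ell[\vv]\ge\pi(J-C)\log\frac{\ell_1}{\ell_0}=\pi(J-C)(L-10\log L).
\end{equation}

\emph{Step 3 (The error term).} On $K$ we have $\rho\ge cL^{-2}$, whence
\[
\big|1-|w|\big|\le\big|1-|w|^2\big|\le CL^2\big||\Psi|^2-\rho\big|,\qquad |\nabla w|\le CL|\nabla\Psi|+CL^3|\Psi| .
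\]
By \eqref{apriori}, these two functions have norms in $L^2(K)$ at most $C\eps L^3$ and $CL^3$ respectively. Fubini's theorem then gives
\begin{equation}\label{step3}
\int_{\ell_0}^{\ell_1}\frac{\diff\ell}{\ell^3}\int\eta\,\beta_\ell
\le C\int_{\ell_0}^{\ell_1}\frac{\diff\ell}{\ell^2}\int_K\big|1-|w|\big|\,|\nabla w|\le\frac{C\eps L^6}{\ell_0}=C .
\end{equation}

Combining \eqref{onecircle}--\eqref{step3} and dividing by $2\pi^2$, we arrive at
\[
\frac12\int\rho|\vv_>|^2\ge\Big(1-\frac2L\Big)(L-10\log L)(J-C)-C .
\]
The claim follows because $|J|\le C\int\rho|\vv|\le CL$.
\end{proof}

\subsection{Completion of the Lower Bound}

We drop $\W$ in \eqref{split}, use $|\nabla\Psi|^2\ge\rho|\vv|^2$, and replace $\jv[\Psi]$ by $\rho\vv$ with the help of \eqref{current}. Then \eqref{dual} gives
\[
\gpe-\tfe\ge\int\rho\,\Big\{\half|\vv|^2-\Omega\,\rv^\perp\cdot\vv\Big\}-o(1)
=\int\rho\,\Big\{\half|\vv|^2-L\,\vv_\star\cdot\vv\Big\}-LJ-o(1).
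\]
Since $\vv_>\cdot\vv_<=0$ and $\tfI=-\frac12\int\rho|\vv_\star|^2$, the right side equals, up to the $o(1)$,
\[
\tfI L^2+\frac12\int\rho\,|\vv_<-L\vv_\star|^2+\Big(\frac12\int\rho|\vv_>|^2-LJ\Big)-L\int\rho\,\vv_\star\cdot\vv_> .
\]
The term in parentheses is at least $-CL\log L$ by Proposition~\ref{pro:self}, and the last term is $\OO(1)$ by \eqref{fast}. This proves Proposition~\ref{pro:lower}.

Theorem~\ref{teo:energy} follows from Propositions \ref{pro:upper}, \ref{pro:lower} and \ref{pro:g}, since $\tfI\ne0$. \qed

\subsection{Convergence of the Vorticity}

Comparing Propositions \ref{pro:upper} and \ref{pro:lower}, we obtain
\begin{equation}\label{stab}
\int\rho\,|L^{-1}\vv_<-\vv_\star|^2\le C\,\frac{\log L}{L}.
\end{equation}
In $\B(\rb)$ we have $\rho\ge c/L$, and also $g^2\ge c/L$ by Proposition~\ref{pro:g}. Since $\jv[u]=\jv[\Psi]/g^2$, we can write
\[
\jv[u]-\vv_<=\vv_>+g^{-2}\big(\jv[\Psi]-\rho\vv\big)+g^{-2}(\rho-g^2)\,\vv .
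\]
By \eqref{fast}, \eqref{current}, \eqref{apriori} and Proposition~\ref{pro:g}, the norms of the three terms in $L^1(\B(\rb))$ are at most $C$, $C\eps^{1/2}L^{5/2}$ and $C\eps L^3$ respectively. Thus, for every $\phi\in C^1_c(\B(\rb))$,
\begin{align*}
\Big|\int(\mu-\mu_\star)\,\phi\Big|
&\le\Big|\int\nabla^\perp\phi\cdot\big(L^{-1}\vv_<-\vv_\star\big)\Big|+L^{-1}\Big|\int\nabla^\perp\phi\cdot\big(\jv[u]-\vv_<\big)\Big|\\
&\le C\Big(\frac{\log L}{L}\Big)^{1/2}\Big(\int\rho^{-1}|\nabla\phi|^2\Big)^{1/2}+\frac CL\,\|\nabla\phi\|_\infty ,
\end{align*}
by the Cauchy-Schwarz inequality and \eqref{stab}. This proves Theorem~\ref{teo:vort}. \qed

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\renewcommand{\thepro}{A.\arabic{pro}}
\setcounter{pro}{0}

\begin{pro}[\textbf{The vortex-free profile}]\label{pro:g}\mbox{}\\
We have
\[
\tfe\le\hgpe\le\tfe+CL,\qquad \|g^2-\rho\|_2\le C\eps L^{1/2},\qquad g^2\ge c/L\ \text{ in }\B(\rb).
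\]
\end{pro}

\begin{proof}
For $N=0$ the trial function of Section~\ref{sec:upper} is real and $\E[U]=0$, so \eqref{trial} gives $\hgpe\le\tfe+CL$. Since $g$ is real, $\T[g]\ge0$. Then \eqref{split} yields $\hgpe\ge\tfe$ and $\|g^2-\rho\|_2^2\le\W[g]\le C\eps^2L$.

Symmetric decreasing rearrangement preserves the $L^2$ and $L^4$ norms and does not increase $\int|\nabla g|^2$ or $\int r^sg^2$ (see \cite[Chapter 3 and Lemma 7.17]{LL}). By uniqueness, $g$ is therefore radial and nonincreasing. The annulus $\mathcal{A}:=\{\rb<r<R\}$ has area of order $1/L$, and the mean of $\rho$ over it is at least $c/L$. Hence, in $\B(\rb)$,
\[
g^2\ge\frac1{|\mathcal{A}|}\int_{\mathcal{A}}g^2\ge\frac cL-|\mathcal{A}|^{-1/2}\,\|g^2-\rho\|_2\ge\frac cL-C\eps L\ge\frac{c}{2L}. \qedhere
\]
\end{proof}

\end{document}
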